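\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmks}{Remarks}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Exp{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\re{{\mathrm e}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\LL{{\mathcal L}}
\def\cS{{\mathcal S}}

\title{Exact excursion tails and almost-sure envelopes for processes with asymptotically zero drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_t)$ be a process on the half-line, not necessarily Markov, whose increments at a high level $x$ have mean about $-r/(2x)$ and variance about $1$. Hryniv, Menshikov and Wade determined, up to powers of a logarithm, the tails of its excursion sums and the almost-sure growth of $\max_{u\le t}X_u$ and $\sum_{u\le t}X_u^\alpha$. We close both gaps. Under weaker hypotheses, and for every $\alpha>-2$, the excursion sum of $X^\alpha$ has a regularly varying tail, which we express with an explicit constant through the tail of the excursion maximum. The order of the moment assumed is optimal. For the running maximum and the path integrals we find the upper and lower envelopes for all real $r$, as exact constants or as a necessary and sufficient series test. At the boundary $r=1$ of positive recurrence, for example, the envelopes of the maximum are $\sqrt{2t\log\log\log t}$ and $\sqrt{2t/(\log t\,\log\log t)}$.
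\end{abstract}

\section{Introduction}

Since the work of Lamperti \cite{lamp1}, processes with drift of order $1/x$ at $x$ have been the basic model for the transition between transience, null recurrence and positive recurrence. They often arise as a function of a more complicated process, such as the norm of a random walk in $\R^d$. It is therefore desirable to have results that use only conditional moments of the increments, and not the Markov property.

Hryniv, Menshikov and Wade \cite{hmw} studied path functionals in this generality. With drift $-r/(2x)$, $r>-1$, and unit variance, they showed that the sum $\xi^{(\alpha)}$ of $X_t^\alpha$ over an excursion from $0$ satisfies, for $\alpha\ge0$ and $\theta=\frac{1+r}{\alpha+2}$,
\begin{equation}\label{old}
x^{-\theta}(\log x)^{-\eps}\le\Pr[\xi^{(\alpha)}\ge x]\le x^{-\theta}(\log x)^{2\theta+1+\eps}.
\end{equation}
They deduced almost-sure bounds for $\sum_{u\le t}X_u^\alpha$, and gave parallel results for maxima. In each of these estimates the upper and lower bounds differ by a power of a logarithm. Here we replace them by exact statements, under the same or weaker assumptions.

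Exact tails are known for several classes of Markov chains. Alexander \cite{alex} treated the height and duration of excursions of nearest-neighbour walks. Denisov, Korshunov and Wachtel \cite{dkw} obtained return-time asymptotics for chains with general jumps, by a change of measure, when the ratio of drift to variance is integrably close to a smooth function. Kosygina and Zerner \cite{kz} found the tails of the extinction time and total progeny of certain branching processes with migration. See also \cite{bk} for scaling limits of chains started at a high level, and \cite{bbt} for additive functionals of generalized diffusions. Without the Markov property there is no harmonic function to work with. We prove instead that a high excursion has negligible overshoot, and then compare the probabilities of reaching two high levels directly.

On the almost-sure side, iterated-logarithm bounds for particular nearest-neighbour walks are surveyed in \cite{hmw}, and Cs\'aki, F\"oldes and R\'ev\'esz \cite{cfr} obtained sharp results for transient nearest-neighbour walks by strong approximation. For general processes, \cite{mvw} gives bounds with logarithmic gaps. Popov \cite[Lemma 2.2]{popov} gives a lower bound of order $\sqrt{t/\log\log t}$ for the maximum in the transient case with bounded upward jumps. The classical models for our results are the laws of Strassen \cite{str}, Chung \cite{chung} and Donsker and Varadhan \cite{dv}, the lower functions of Fristedt and Pruitt \cite{fp} for increasing random walks, and Motoo's test \cite{motoo} for diffusions. A triple logarithm also occurs in \cite{popov}, for the future minimum of a barely transient process.

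Section \ref{sec:results} describes the model and states the results. Section \ref{sec:appl} gives an application to multidimensional walks, and examples showing optimality. The corresponding proofs are in Sections \ref{sec:proofs} and \ref{sec:proofs2}. Results of \cite{hmw} are numbered as in its first arXiv version.

\section{Main results on path functionals}\label{sec:results}

\subsection{The model and assumptions}

Write $\Delta_t:=X_{t+1}-X_t$ and $\eta:=\min\{t\ge1:X_t=0\}$. The next two conditions are assumed throughout.
\begin{itemize}
\item[(A0)] $(X_t)_{t\ge0}$ is adapted to $(\F_t)$, takes values in a locally finite unbounded set $\cS\subset[0,\infty)$, and $X_0=0$.
\item[(A1)] For all $x,y\in\cS$ there are $m\ge1$ and $\varphi>0$ such that, for all $t$, on $\{X_t=x\}$ we have $\Pr[X_{t+u}=y\text{ for some }1\le u\le m\mid\F_t]\ge\varphi$.
\end{itemize}
Let $\mu_{k,t}:=\Exp[\Delta_t^k\mid\F_t]$. Error terms as $X_t\to\infty$ are bounded by deterministic functions of $X_t$, uniformly in $t$. We normalize the limiting variance to $1$; dividing $X$ by a constant achieves this and does not change the parameter $r$ of \cite{hmw}. The remaining assumptions of that paper give the following.
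\begin{itemize}
\item[(A2)] $X_t\mu_{1,t}=-r/2+o(1/\log X_t)$ and $\mu_{2,t}=1+o(1/\log X_t)$.
\item[(M)] For some $p>\max\{2,1+r\}$ and $\delta>0$, $\Exp[|\Delta_t|^p\mid\F_t]\le C(1+X_t)^{p-2-\delta}$.
\item[(A3)] If $\eta<\infty$ a.s., then $X$ returns to $0$ infinitely often and its excursions from $0$ are i.i.d.
\end{itemize}
Often we need only the following consequence of (A2) and (M), which involves no rate of convergence.
\begin{itemize}
\item[(W)] $X_t\mu_{1,t}=-r/2+o(1)$ and $\mu_{2,t}=1+o(1)$. For some $p\ge2$ with $p>1+r$, we have $\Exp[|\Delta_t|^p\mid\F_t]\le C(1+X_t)^p$ and, for each $\eps>0$,
\[\Exp[|\Delta_t|^p\1\{|\Delta_t|>\eps X_t\}\mid\F_t]=o(X_t^{p-2}).\]
\end{itemize}
For $r<1$ one may take $p=2$, and the last display is Lindeberg's condition. Set
\[\gamma:=1+r,\qquad\beta:=\alpha+2,\qquad\theta:=\gamma/\beta.\]
We write $\log_2$ and $\log_3$ for iterated logarithms. We call $\ell$ \emph{very slowly varying} if $u\mapsto\ell(\re^u)$ is slowly varying. In that case $\ell(x)=(\log x)^{o(1)}$, and $\ell(y)\sim\ell(x)$ whenever $\log y\asymp\log x$.

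\subsection{Maximum, duration and sums of an excursion}

Define
\[M:=\sup_{t<\eta}X_t,\quad\xi^{(\alpha)}:=\sum_{1\le t<\eta}X_t^\alpha,\quad H(x):=\Pr[M>x],\quad L(x):=x^\gamma H(x).\]
The duration is included, since $\xi^{(0)}=\eta-1$.

\begin{theo}\label{tails}
Suppose that (W) and (A3) hold and $r\ge-1$.
\begin{itemize}
\item[(i)] $L$ is slowly varying and, for every $\alpha>-2$,
\begin{equation}\label{main}
\lim_{x\to\infty}\frac{\Pr[\xi^{(\alpha)}>x^\beta]}{\Pr[M>x]}=K_\alpha:=\frac{(2/\beta^2)^\theta}{\Gamma(1+\theta)}.
\end{equation}
\item[(ii)] If $r>-1$ and (A2) and (M) hold, then $L$ is very slowly varying.
\item[(iii)] If moreover the errors in (A2) are $O((\log X_t)^{-1-\eps})$ for some $\eps>0$, then $L$ has a limit in $(0,\infty)$.
\end{itemize}
\end{theo}

\begin{rmks}
(a) This sharpens Theorems 2.2, 2.3 and 2.7 of \cite{hmw}, and in particular \eqref{old}. For nearest-neighbour walks and $\alpha=0$, part (i) is due to Alexander \cite{alex}.

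(b) By Proposition \ref{optimal}, for $r>-1$ every $L$ allowed by (i) or (ii) occurs up to a constant factor, and the condition $p>1+r$ cannot be relaxed to $p=1+r$.
\end{rmks}

\subsection{Upper envelopes}

For $0<\alpha<\infty$ let
\[S_t^{(\alpha)}:=\sum_{u=1}^tX_u^\alpha,\qquad G_t^{(\alpha)}:=(S_t^{(\alpha)}/t)^{1/\alpha},\qquad G_t^{(\infty)}:=X_t^*:=\max_{u\le t}X_u.\]
For $f$ on $[0,1]$ let $\|f\|_\alpha:=(\int_0^1|f|^\alpha)^{1/\alpha}$ and $\|f\|_\infty:=\sup|f|$. Strassen's constant is
\[\kappa_\alpha:=\sup\Big\{\|f\|_\alpha:f\text{ absolutely continuous},\ f(0)=0,\ \int_0^1(f')^2\le1\Big\}.\]
For example, $\kappa_1=1/\sqrt3$, $\kappa_2=2/\pi$ and $\kappa_\infty=1$.

\begin{theo}\label{upper}
The following statements hold a.s.
\begin{itemize}
\item[(i)] If $r<1$ and (W) and (M) hold, then for $0<\alpha\le\infty$,
\[\limsup_{t\to\infty}\frac{G_t^{(\alpha)}}{\sqrt{2t\log_2t}}=\kappa_\alpha.\]
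\item[(ii)] If $r=1$ and (A2), (M) and (A3) hold, then for $0<\alpha\le\infty$,
\[\limsup_{t\to\infty}\frac{G_t^{(\alpha)}}{\sqrt{2t\log_3t}}=\kappa_\alpha.\]
\item[(iii)] If $r>1$, (W) and (A3) hold, and $0<g_t\uparrow\infty$, then for $r-1<\alpha<\infty$,
\[\limsup_{t\to\infty}\frac{X_t^*}{g_t}=\limsup_{t\to\infty}\frac{S_t^{(\alpha)}}{g_t^\beta}=\begin{cases}0&\text{if }\sum_tH(g_t)<\infty,\\ \infty&\text{otherwise.}\end{cases}\]
This also holds for $\alpha=r-1$ if (A2) and (M) hold and $g_t^\beta/t$ is nondecreasing.
\end{itemize}
\end{theo}

\subsection{Lower envelopes}

For $0<\vartheta<1$ and $\Lambda>0$ put
\[V(\vartheta,\Lambda):=\vartheta(1-\vartheta)^{(1-\vartheta)/\vartheta}\Lambda^{1/\vartheta}.\]
For $r<1$ let $j_r$ be the first positive zero of the Bessel function $J_{-\gamma/2}$, and let
\[\lambda_\alpha:=\inf\Big\{\int_0^\infty\big(\tfrac12(\phi')^2+y^\alpha\phi^2\big)y^{-r}dy:\ \phi\in C_c^1[0,\infty),\ \int_0^\infty\phi^2y^{-r}dy=1\Big\}.\]
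This is the (positive) ground state energy of the potential $y^\alpha$ in dimension $1-r$.

\begin{theo}\label{lower}
Let $0<\alpha<\infty$. The following statements hold a.s.
\begin{itemize}
\item[(i)] If $r<1$ and (W) holds, then with $x_t:=\sqrt{t/\log_2t}$,
\[\liminf_{t\to\infty}\frac{X_t^*}{x_t}=\frac{j_r}{\sqrt2},\qquad\liminf_{t\to\infty}\frac{S_t^{(\alpha)}}{x_t^\beta\log_2t}=V(2/\beta,\lambda_\alpha).\]
\item[(ii)] If $r=1$ and (A2), (M) and (A3) hold, then with $x_t:=\sqrt{2t/(\log t\,\log_2t)}$,
\begin{equation}\label{low}
\liminf_{t\to\infty}\frac{X_t^*}{x_t}=1,\qquad\liminf_{t\to\infty}\frac{S_t^{(\alpha)}}{x_t^\beta\log_2t}=V\big(\theta,K_\alpha\Gamma(1-\theta)\big).
\end{equation}
\item[(iii)] If $r>1$, $\alpha>r-1$, and (W) and (A3) hold, then \eqref{low} holds with any $x_t$ satisfying $tH(x_t)\sim\Exp[\eta]\log_2t$.
\item[(iv)] If $r=1+\alpha$ and (A2), (M) and (A3) hold, then
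\[\liminf_{t\to\infty}\frac{S_t^{(\alpha)}}{tL(t)\log t}=\frac{2}{\beta^2\Exp[\eta]}.\]
\end{itemize}
\end{theo}

\begin{rmks}
(a) In the remaining case $r>1+\alpha$, $S_t^{(\alpha)}/t$ converges by the strong law, as in \cite{hmw}. Thus every case of Theorems 2.6 and 2.8 of \cite{hmw} is now sharp. Taking $\alpha=1$ gives the envelopes of the centre of mass.

(b) Part (i) of each theorem uses no regeneration, and covers the range $r\le-1$, which those two results exclude.

(c) As a check, $r=0$ gives $j_0/\sqrt2=\pi/\sqrt8$ and $V(1/2,\lambda_2)=1/8$, the constants of \cite{chung} and \cite{dv}. We do not pursue second-order refinements of Kolmogorov--Erd\H{o}s type.
\end{rmks}

\section{Applications}\label{sec:appl}

\subsection{Centrally biased random walks}

Let $(Y_t)$ be an irreducible Markov chain on a locally finite unbounded subset of $\R^d$, started at the origin. Suppose that, as $\|y\|\to\infty$, its increment from $y$ has mean $\rho y/\|y\|^2+o(1/(\|y\|\log\|y\|))$ and second moment matrix $I+o(1/\log\|y\|)$. Suppose also that the increments have uniformly bounded $p$th moments for some $p>\max\{2,2-d-2\rho\}$.

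By \cite[Theorem 3.3]{hmw}, $X_t=\|Y_t\|$ satisfies (A0)--(A3) and (M), with $r=1-d-2\rho$. All our theorems therefore apply. We record one immediate consequence.

\begin{cor}
If $2\rho>-d$ and $j$ is the first positive zero of $J_{\rho+d/2-1}$, then a.s.
\[\limsup_{t\to\infty}\frac{\|Y_t\|}{\sqrt{2t\log_2t}}=1,\qquad\liminf_{t\to\infty}\sqrt{\frac{\log_2t}{t}}\max_{u\le t}\|Y_u\|=\frac j{\sqrt2}.\]
If $2\rho=-d$, then a.s.
\[\limsup_{t\to\infty}\frac{\|Y_t\|}{\sqrt{2t\log_3t}}=1,\qquad\liminf_{t\to\infty}\sqrt{\frac{\log t\,\log_2t}{t}}\max_{u\le t}\|Y_u\|=\sqrt2.\]
\end{cor}

\subsection{Bessel-like walks and optimality}

\begin{proposition}\label{optimal}
\begin{itemize}
\item[(i)] Let $r>-1$ and let $\ell$ be slowly varying. There is a nearest-neighbour walk on $\Z^+$ satisfying (W) with $L\sim c\ell$ for some $c>0$. If $\ell$ is very slowly varying, the walk can be chosen to satisfy (A2).
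\item[(ii)] Let $r\ge1$. There is an irreducible Markov chain on $\Z^+$ satisfying (A2), with unit steps away from $0$ and $\Exp[X_1^{1+r}]<\infty$, for which $L$ is not slowly varying.
\end{itemize}
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}

Condition (W) is in force in this section. Constants $c,C\in(0,\infty)$ may change from line to line. Standard facts on regular variation are taken from \cite{bgt}.

\subsection{Lyapunov functions}

Write
\[\D_tf:=\Exp[f(X_{t+1})-f(X_t)\mid\F_t],\qquad\LL f(y):=\tfrac12f''(y)-\tfrac r{2y}f'(y).\]
Let $\sigma_x:=\min\{t:X_t>x\}$ and $T_x:=\sigma_x\wedge\eta$. By (A1), the time needed to leave a bounded set has a geometric tail, conditionally on any past. Together with (W), this justifies optional stopping at such exit times for functions of growth $O(1+y^p)$.

If $f\ge0$ and $\D_tf\le C$ for all $t$, optional stopping gives, for a finite stopping time $\tau$,
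\begin{equation}\label{maxineq}
\Pr\Big[\max_{u\le n}f(X_{\tau+u})\ge y\Bigm|\F_\tau\Big]\le\frac{f(X_\tau)+Cn}y
\end{equation}
(cf.\ \cite[Lemma 3.1]{mvw}). This applies to $f(y)=y^2$. Also, while $|X_t-X_\tau|\le X_\tau/2$, the drift of $(X_t-X_\tau)^2$ is at most $2X_t|\mu_{1,t}|+\mu_{2,t}\le C$. So, as in \cite[Lemma 4.11]{hmw},
\begin{equation}\label{stay}
\Pr\Big[\max_{u\le n}|X_{\tau+u}-X_\tau|>X_\tau/2\Bigm|\F_\tau\Big]\le Cn/X_\tau^2.
\end{equation}

\begin{lm}\label{taylor}
Let $f:[0,\infty)\to\R$ be $C^2$ on $(0,\infty)$ with $|f(y)|\le C(1+y^p)$, and let $J\subset(0,\infty)$ be compact. As $x\to\infty$, uniformly on $\{X_t/x\in J\}$,
\[x^2\D_t[f(\cdot/x)]=\LL f(X_t/x)+o(1).\]
\end{lm}
\begin{proof}
Given $\eps'>0$ there are $\eps,C>0$ such that, for $y\in J$ and $h\ge-y$,
\[|f(y+h)-f(y)-hf'(y)-\tfrac12h^2f''(y)|\le\eps'h^2+C|h|^p\1\{|h|>\eps y\}.\]
Put $y=X_t/x$ and $h=\Delta_t/x$, and use (W).
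\end{proof}

Taking $J=\{1\}$ we obtain, for $0<q\le p$,
\begin{equation}\label{power}
\D_t[y^q]=\big(\tfrac12q(q-\gamma)+o(1)\big)X_t^{q-2}.
\end{equation}
We also use Lemma 4.1 of \cite{hmw}: if $\gamma>0$ and (A2) and (M) hold, then for $\nu\in\R$ the function $f_\nu(y):=(\re+y)^\gamma\log^\nu(\re+y)$ satisfies
\begin{equation}\label{logpower}
\D_tf_\nu=\big(\tfrac12\nu\gamma+o(1)\big)X_t^{\gamma-2}\log^{\nu-1}X_t.
\end{equation}

\begin{lm}\label{green}
Let $\tau\le\eta$ be a finite stopping time, and let $x\ge1$.
\begin{itemize}
\item[(i)] For each $A$, $\Exp[\sum_{\tau\le t<\eta}\1\{X_t\le A\}\mid\F_\tau]\le C_A$.
\item[(ii)] If $0<q<\gamma$, then
\[\Exp\Big[\sum_{\tau\le t<\eta}(1+X_t)^{q-2}\Bigm|\F_\tau\Big]+x^q\,\Pr\Big[\sup_{\tau\le t<\eta}X_t>x\Bigm|\F_\tau\Big]\le C(1+X_\tau)^q.\]
In particular, $\eta<\infty$ a.s.\ when $\gamma>0$.
\item[(iii)] If $0\le\gamma<q\le p$, then $\Exp\sum_{t<T_x}(1+X_t)^{q-2}\le C(1+\Exp X_{T_x}^q)$.
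\end{itemize}
\end{lm}
\begin{proof}
By (A1), each visit to $[0,A]$ is followed by a visit to $0$ within $m$ steps with conditional probability at least $\varphi$, where $m$ and $\varphi$ depend on $A$. So the sum in (i) exceeds $km$ with conditional probability at most $(1-\varphi)^k$.

By \eqref{power}, for $q\ne\gamma$ and a suitable $A$,
\[\operatorname{sgn}(q-\gamma)\,\D_t[y^q]\ge c(1+X_t)^{q-2}-C\1\{X_t\le A\}.\]
Summing over $t<T_x$ and using (i) gives (iii). For (ii), sum from $\tau$ until $\eta$ or the first passage above $x$, whichever comes first. This bounds the second term, and letting $x\to\infty$ bounds the first. Finally, $M=\infty$ a.s.\ on $\{\eta=\infty\}$.
\end{proof}

\subsection{Technical lemmas}

We begin with two facts of classical type. The first is an exponential Tauberian theorem.

\begin{lm}\label{taub}
Let $Y_k\ge0$ and $n_k\to\infty$. Suppose that $n_k^{-1}\log\Exp\re^{-an_kY_k}\to-\Lambda a^\vartheta$ for all $a>0$, where $\Lambda>0$ and $0<\vartheta<1$. Then for $v>0$,
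\[n_k^{-1}\log\Pr[Y_k\le v]\to-\big(V(\vartheta,\Lambda)/v\big)^{\vartheta/(1-\vartheta)}.\]
\end{lm}
\begin{proof}
The claimed limit is $-\sup_a(\Lambda a^\vartheta-av)$, so Markov's inequality gives the upper bound. Under the law tilted by $\re^{-an_kY_k}$, Chernoff bounds with parameters near $a$ show that $Y_k\to v(a):=\Lambda\vartheta a^{\vartheta-1}$ in probability. If $v(a)<v$, undoing the tilt gives $\liminf n_k^{-1}\log\Pr[Y_k\le v]\ge av(a)-\Lambda a^\vartheta$. Let $v(a)\uparrow v$.
\end{proof}

\begin{lm}\label{indexone}
Let $\zeta_i\ge0$ be i.i.d.\ with $\Pr[\zeta_1>y]\sim\ell(y)/y$, where $\ell$ is very slowly varying. Let $b_n:=n\ell(n)\log n$, and let $y_n\sim b_n\log^{-1/5}n$ be nondecreasing integers. Then $\sum_{i\le n}(\zeta_i\wedge y_n)\sim b_n$ a.s. Moreover, $b_n^{-1}\sum_{i\le n}\zeta_i$ tends to $1$ in probability and has lower limit $1$ a.s.
\end{lm}
\begin{proof}
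By Karamata's theorem, $\Exp[\zeta_1\wedge y]\sim\ell(y)\log y$ and $\Exp[(\zeta_1\wedge y)^2]\sim2y\ell(y)$. So the truncated sum has mean $(1+o(1))b_n$ and variance $O(b_n^2\log^{-6/5}n)$. Apply Chebyshev's inequality and Borel--Cantelli along $n=\lfloor(1+\eps)^k\rfloor$, and interpolate by monotonicity. The other claims follow because $n\Pr[\zeta_1>y_n]\to0$.
\end{proof}

For $r<1$ let $R$ be the Bessel process of dimension $1-r$, instantaneously reflected at $0$ if it gets there, with law $\Pr_y$ from $y$; see \cite[Chapter XI]{ry}. We need a uniform version of Lamperti's invariance principle \cite{lamp2}.

\begin{lm}\label{inv}
Let $r<1$ and $x_k\to\infty$. Let $E_k\in\F_{t_k}$ be events of positive probability on which $X_{t_k}=y_kx_k$, where $y_k\to y<\infty$. Under $\Pr[\,\cdot\mid E_k]$, the process $(X_{t_k+\lfloor vx_k^2\rfloor}/x_k)_{v\ge0}$ converges weakly to $R$ started at $y$.
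\end{lm}
\begin{proof}
First we show that little time is spent in $[0,A]$. Fix $q\in(\max\{\gamma,0\},2)$. By \eqref{power}, for large $B>A$ the process $W_t:=(X_t^q-B^q)^+$ is a submartingale. By (A1) and optional stopping there is an $m$ with
\[\Exp[W_{u+m}-W_u\mid\F_u]\ge c\1\{X_u\le A\}.\]
Sum this over $n$ steps, starting at the first visit to $[0,A]$ from time $t$ on. The left side telescopes, and $\D_u[y^2]\le C$, so Jensen's inequality gives
\begin{equation}\label{occ}
\Exp\Big[\sum_{t\le u<t+n}\1\{X_u\le A\}\Bigm|\F_t\Big]\le C_An^{q/2}=o(n).
\end{equation}

Now let $f(y)=g(y^2)$ with $g\in C_c^\infty[0,\infty)$, and let $f$ vanish on $[B,\infty)$. Note that $f'(y)/y$ is bounded. We claim that for each $\eps>0$ there is an $A$ such that, for large $x$,
\begin{equation}\label{gen}
|x^2\D_t[f(\cdot/x)]-\LL f(X_t/x)|\le\eps+C\1\{X_t\le A\}.
\end{equation}
If $X_t\le2Bx$, Taylor's formula bounds the left side by a constant times
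\[|X_t\mu_{1,t}+r/2|+|\mu_{2,t}-1|+\Exp[\Delta_t^2\min\{1,2B|\Delta_t|/X_t\}\mid\F_t].\]
If $X_t>2Bx$, it is at most $CX_t^2\Pr[|\Delta_t|>X_t/2\mid\F_t]$. By (W), both expressions are bounded and tend to $0$ as $X_t\to\infty$. This proves \eqref{gen}.

Inequality \eqref{maxineq} gives compact containment, and then \eqref{gen} gives tightness by \cite[Theorems 3.9.1 and 3.9.4]{ek}. By \eqref{occ} and \eqref{gen}, the square of any limit solves the martingale problem for $g\mapsto2wg''(w)+(1-r)g'(w)$ on $C_c^\infty[0,\infty)$. Its unique solution is the squared Bessel process.
\end{proof}

\begin{lm}\label{fk}
Let $r<1$. Take either $F_T:=\exp(-a\int_0^TR_v^\alpha dv)$ and $\lambda:=\lambda_\alpha a^{2/\beta}$, where $a,\alpha>0$, or $F_T:=\1\{\max_{[0,T]}R<1\}$ and $\lambda:=j_r^2/2$. For each $\eps>0$ there are $b,T>0$ with
\[\sup_y\Exp_yF_T<\re^{-(\lambda-\eps)T},\qquad\inf_{y\le b}\Exp_y[F_T;R_T<b]>\re^{-(\lambda+\eps)T}.\]
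\end{lm}
\begin{proof}
The semigroup $Q_Tf(y):=\Exp_y[F_Tf(R_T)]$ is self-adjoint on $L^2(y^{-r}dy)$, with norm $\re^{-\lambda T}$. In the first case this is the variational formula for the bottom of the spectrum, with scaling. In the second, the ground state is $y^{\gamma/2}J_{-\gamma/2}(j_ry)$. By monotone coupling, both expectations in the statement are nonincreasing in $y$.

Under $\Pr_0$, $R_1$ has density $c\re^{-y^2/2}$ with respect to $y^{-r}dy$. Hence
\[\Exp_0F_T\le\Pr_0[R_T>T^2]+c\langle\re^{-y^2/2},Q_{T-1}\1_{[0,T^2]}\rangle\le C\re^{-T^3/4}+CT^{1-r}\re^{-\lambda T}.\]
This gives the upper bound for large $T$.

Next choose a bounded normalized test function $\phi$ of energy at most $\lambda+\eps/2$, supported in some $I=[0,b)$, and let $I'=(b,b')$ with $b'>b$. In the second case we can take $b'<1$. The spectral theorem and Jensen's inequality give $\langle\phi,Q_T\phi\rangle\ge\re^{-(\lambda+\eps/2)T}$. Also $Q_1\1_{I'}$ is positive and lower semicontinuous on $[0,b]$, so it is bounded away from $0$ there. Thus
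\[Q_T\1_I(b)\ge c\langle\1_{I'},Q_T\1_I\rangle\ge c\langle\1_I,Q_{T-1}\1_I\rangle\ge c\langle\phi,Q_{T-1}\phi\rangle,\]
which gives the lower bound for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{tails}}

Here $\gamma\ge0$ and (A3) holds. Since $X$ is a.s.\ unbounded, (A3) implies that $H(x)>0$ for all $x$. Write $\Pr^x:=\Pr[\,\cdot\mid M>x]$, with expectation $\Exp^x$. The key step is to control the overshoot before knowing the size of $H$.

\begin{lm}\label{over}
As $x\to\infty$, $\Exp^x|X_{\sigma_x}/x-1|^p\to0$. Moreover, for $q>\gamma$ and $x\ge1$,
\begin{equation}\label{greenH}
\Exp\sum_{t<T_x}(1+X_t)^{q-2}\le Cx^qH(x).
\end{equation}
\end{lm}
\begin{proof}
Fix $q\in(\gamma,p)$ and $A\ge1$ with $\D_t[y^q]\ge0$ on $\{X_t>A\}$. Let $x>2A$. On $\{M>2A\}$, apply optional stopping from $\sigma_{2A}$ to the exit from $(A,x]$. This gives
\begin{equation}\label{nondeg}
\Exp X_{T_x}^q\ge H(2A)\big((2A)^q-A^q\big)>0.
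\end{equation}
Since $X_{T_x}$ is $0$ or exceeds $x$, it follows that $v(x):=\Exp X_{T_x}^p\ge cx^{p-q}\to\infty$.

If $X_{T_x}>(1+\eps)x$, then at $t=T_x-1$ we have $\Delta_t>\eps X_t$ and $X_{T_x}\le(1+1/\eps)\Delta_t$. Therefore
\[v(x)\le(1+\eps)^px^pH(x)+(1+1/\eps)^p\,\Exp\sum_{t<T_x}|\Delta_t|^p\1\{|\Delta_t|>\eps X_t\}.\]
By (W) and Lemma \ref{green}(i), for any $\eps'>0$ the last expectation is at most
\[\eps'\,\Exp\sum_{t<T_x}(1+X_t)^{p-2}+C_{\eps,\eps'}.\]
By Lemma \ref{green}(iii) it is thus $o(v(x))$. Since $v(x)\ge x^pH(x)$, we conclude that $v(x)\sim x^pH(x)$. The first claim follows from $(y-1)^p\le y^p-1$ for $y\ge1$.

For $q<p$ we now have $\Exp X_{T_x}^q\sim x^qH(x)$, so \eqref{greenH} follows from \eqref{nondeg} and Lemma \ref{green}(iii). It extends to larger $q$ because $X_t\le x$ for $t<T_x$.
\end{proof}

\begin{proof}[Proof of the assertions about $L$]
Let $f$ be locally bounded and regularly varying with index in $(0,p)$. Lemma \ref{over} and Potter's bounds give $\Exp[f(X_{T_x});M>x]\sim f(x)H(x)$. Suppose that $\D_tf\le0$ for large $X_t$. Then Lemma \ref{green}(i) gives
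\[\Exp[f(X_{T_y})-f(X_{T_x});M>x]\le CH(x),\qquad y\ge x.\]
As $f(x)\to\infty$, we obtain
\begin{equation}\label{compare}
f(y)H(y)\le(1+o(1))f(x)H(x)\quad\text{as $x\to\infty$, uniformly in $y\ge x$.}
\end{equation}
If instead $\D_tf\ge0$ for large $X_t$, the reverse inequality holds.

Fix $\lambda>1$. Taking $f(y)=y^q$ and letting $q\to\gamma$ from either side gives $H(\lambda x)/H(x)\to\lambda^{-\gamma}$. (For $\gamma=0$, the upper bound is monotonicity of $H$.) So $L$ is slowly varying.

In case (ii), take $f=f_{\pm\nu}$ with $\nu>0$. By \eqref{logpower}, all limit points of $L(x^\lambda)/L(x)$ lie in $[\lambda^{-\nu},\lambda^\nu]$. Now let $\nu\downarrow0$.

In case (iii), the second-order Taylor remainder of $(1+h)^\gamma$ is $O(|h|^{p\wedge3}+|h|^p)$ for $h\ge-1$. So (M) and H\"older's inequality give, for some $\delta'>0$,
\[\D_t[y^\gamma]=\gamma X_t^{\gamma-2}\big(X_t\mu_{1,t}+\tfrac r2\mu_{2,t}+O(X_t^{-\delta'})\big)=O(X_t^{\gamma-2}\log^{-1-\eps}X_t).\]
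By \eqref{logpower}, the two functions $y^\gamma\pm f_{-\eps/2}(y)$ eventually have drifts of opposite signs. Both are asymptotic to $y^\gamma$. Hence $\sup_{y\ge x}|L(y)/L(x)-1|\to0$, by \eqref{compare} and its reverse, and $L$ has a positive finite limit.
\end{proof}

To prove \eqref{main} we cut the excursion at a high level and approximate the later part by a diffusion, as is done for Markov chains in \cite{alex,kz}. The next two lemmas treat the two parts.

\begin{lm}\label{before}
For $\alpha>-2$ there is an integer $k$ with $k\beta>\gamma$ such that, for $x\ge1$,
\[\Exp\Big[\Big(\sum_{t<T_x}(1+X_t)^\alpha\Big)^k\Big]\le Cx^{k\beta}H(x).\]
\end{lm}
\begin{proof}
If $\beta>\gamma$, take $k=1$ and use \eqref{greenH}. Otherwise fix $q\in(\gamma-\beta,\gamma)$. Put $q_j:=\min\{j\beta,q\}$ and $B_t:=\sum_{t\le u<T_x}(1+X_u)^\alpha$. We show by induction that, on $\{t<T_x\}$,
\begin{equation}\label{ind}
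\Exp[B_t^j\mid\F_t]\le C_jx^{j\beta-q_j}(1+X_t)^{q_j}.
\end{equation}
The case $j=0$ is trivial. Since $B_t^{j+1}\le(j+1)\sum_{t\le u<T_x}(1+X_u)^\alpha B_u^j$, the bound for $j$ gives
\begin{equation}\label{ind2}
\Exp[B_t^{j+1}\mid\F_t]\le Cx^{j\beta-q_j}\,\Exp\Big[\sum_{t\le u<T_x}(1+X_u)^{q_j+\beta-2}\Bigm|\F_t\Big].
\end{equation}
Each summand is at most $Cx^{q_j+\beta-q_{j+1}}(1+X_u)^{q_{j+1}-2}$. So Lemma \ref{green}(ii) gives \eqref{ind} for $j+1$.

Finally take $j$ with $q_j=q$, and put $t=0$ in \eqref{ind2}. As $q+\beta>\gamma$, \eqref{greenH} proves the lemma with $k=j+1$.
\end{proof}

The limit in the next lemma is the inverse gamma law familiar from Dufresne's identity \cite{duf}.

\begin{lm}\label{after}
Let $\gamma>0$ and $\alpha>-2$, and let $Z$ have density $z^{\theta-1}\re^{-z}/\Gamma(\theta)$ on $(0,\infty)$. Under $\Pr^x$, the variable $x^{-\beta}\sum_{\sigma_x\le t<\eta}X_t^\alpha$ converges in law to $2/(\beta^2Z)$.
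\end{lm}
\begin{proof}
Integration by parts shows that $w(z):=\Exp\re^{-z/Z}$ solves $zw''+(1-\theta)w'=w$ on $(0,\infty)$. Hence, for $a>0$, the function $\psi(y):=w(2ay^\beta/\beta^2)$ solves $\LL\psi=ay^\alpha\psi$. It is positive, continuous and decreasing, with $\psi(0)=1$.

Put $\Sigma_t:=x^{-\beta}\sum_{\sigma_x\le u<t}X_u^\alpha$. Fix $0<q<\min\{\beta,\gamma\}$ and $\eps\in(0,1)$. Let $\rho$ be the first $t\ge\sigma_x$ with $X_t/x\notin[\eps,1/\eps]$. Lemmas \ref{green}(ii) and \ref{over} give
\[\Exp^x[\rho-\sigma_x]\le C_\eps x^2,\qquad\Pr^x[X_\rho>x/\eps]\le C\eps^q.\]
By Lemma \ref{taylor}, the drift of $\re^{-a\Sigma_t}\psi(X_t/x)$ is $o(x^{-2})$, uniformly for $\sigma_x\le t<\rho$. Thus
\[\Exp^x[\re^{-a\Sigma_\rho}\psi(X_\rho/x)]=\Exp^x\psi(X_{\sigma_x}/x)+o(1)\to\psi(1).\]

For $y\in\cS\cap(0,x]$ we have $y^\alpha\le Cx^{\beta-q}(1+y)^{q-2}$. So, for $x\ge1/\eps$, the two bounds in Lemma \ref{green}(ii) give
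\[\Exp[\min\{1,\Sigma_\eta-\Sigma_\rho\}\mid\F_\rho]\le C\eps^q\quad\text{on }\{M>x,\ X_\rho<\eps x\}.\]
Consequently $\limsup_x|\Exp^x\re^{-a\Sigma_\eta}-\psi(1)|\le C\eps^q+1-\psi(\eps)$. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
Write $\xi^{(\alpha)}=\xi'+\xi''$, where $\xi'$ collects the terms with $t<T_{\eps x}$. Then $\xi''=0$ unless $M>\eps x$. For $v>0$, Lemma \ref{before} and the regular variation of $H$ give
\[\limsup_{x\to\infty}\frac{\Pr[\xi'>vx^\beta]}{H(x)}\le Cv^{-k}\eps^{k\beta-\gamma},\]
which tends to $0$ with $\eps$. If $\gamma>0$, Lemma \ref{after} gives
\[\lim_{x\to\infty}\frac{\Pr[\xi''>vx^\beta]}{H(x)}=\eps^{-\gamma}\,\Pr\Big[Z<\frac{2\eps^\beta}{\beta^2v}\Big],\]
which tends to $K_\alpha v^{-\theta}$ as $\eps\downarrow0$. Now use
\[\Pr[\xi''>x^\beta]\le\Pr[\xi^{(\alpha)}>x^\beta]\le\Pr[\xi'>vx^\beta]+\Pr[\xi''>(1-v)x^\beta],\]
and let $x\to\infty$, $\eps\downarrow0$ and $v\downarrow0$, in that order.

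If $\gamma=0$, then $K_\alpha=1$, and the upper bound follows from $\Pr[\xi''>0]\le H(\eps x)\sim H(x)$. For the lower bound, condition on $M>x/\eps$ and let $y:=X_{\sigma_{x/\eps}}$. By \eqref{stay}, with probability at least $1-Cv$ the process then spends at least $vy^2$ consecutive steps in $[y/2,3y/2]$. In that event $\xi^{(\alpha)}\ge cv(x/\eps)^\beta>x^\beta$, if $\eps=\eps(v)$ is small. Since $H(x/\eps)\sim H(x)$, letting $v\downarrow0$ completes the proof.
\end{proof}

From now on, when $r\ge1$, we write $\tau_n$ for the time of the $n$th return to $0$, and $\eta_n,M_n,\xi_n^{(\alpha)}$ for the functionals of the $n$th excursion. For $r>1$, Theorem \ref{tails} gives $\Exp[\eta]<\infty$. For $r=1$, under (A2) and (M), it gives $\Pr[\eta>y]\sim L(y)/(2y)$. Then Lemma \ref{indexone} applies to $(\eta_i)$ with
\begin{equation}\label{bn}
b_n=\tfrac12nL(n)\log n.
\end{equation}

\subsection{Proof of Theorem \ref{upper}}

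For parts (i) and (ii), let $h:=\log_2t$ if $r<1$ and $h:=\log_3t$ if $r=1$. Put
\[a:=\sqrt{2th},\qquad z:=t^{1/2}h^{-1/4}.\]
We may assume $\delta\le p-2$ in (M). Let $\omega:=\delta/(4p+2)$. On $\{X_u\le t^{1/2+\omega}\}$, (M) gives
\begin{equation}\label{trunc}
\Exp[|\Delta_u|^q\1\{|\Delta_u|>t^{1/2-\omega}\}\mid\F_u]\le Ct^{q/2-1-\omega},\qquad q=0,1,2.
\end{equation}
If $z<X_u\le t^{1/2+\omega}$, let $\zeta_u$ be $\Delta_u\1\{|\Delta_u|\le t^{1/2-\omega}\}$ minus its conditional mean. Otherwise let $\zeta_u$ be an independent fair sign, enlarging the filtration accordingly. The $\zeta_u$ are martingale differences bounded by $2t^{1/2-\omega}$. Their conditional variances are $1+o(1)$, uniformly as $t\to\infty$.

Let $\tau$ be a stopping time with $X_\tau\le\sqrt t\log t$. Call the path \emph{regular after $\tau$} if $X_u\le t^{1/2+\omega}$ and $|\Delta_u|\le t^{1/2-\omega}$ for $\tau\le u\le\tau+2t$. By \eqref{maxineq} and \eqref{trunc}, this fails with conditional probability $O(t^{-\omega})$. On a regular path, for $u$ in this range,
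\begin{equation}\label{close}
|\Delta_u-\zeta_u|\le C/z\quad\text{whenever }X_u>z.
\end{equation}

\begin{lm}\label{mdupper}
For each $b>1$ there is $b'>1$ such that, for large $t$,
\[\Pr[G_t^{(\alpha)}>b\kappa_\alpha a]\le C\re^{-b'h}\,\Pr[\sigma_z\le t]+Ct^{-\omega}.\]
\end{lm}
\begin{proof}
Fix $b_1\in(1,b)$ and a large integer $m$. Starting at $\sigma_z$, take $m$ consecutive blocks of length $n:=\lceil t/m\rceil$. Let $\sqrt nZ_j$ be the largest absolute partial sum of the $\zeta_u$ in block $j$.

Freedman's inequality \cite{freed} says that a martingale from $0$ with increments at most $K$ and predictable variation at most $v$ reaches $y$ with probability at most $\exp(-y^2/(2Ky+2v))$. So, given the past at the start of block $j$, the event $Z_j>y$ has probability at most $2\re^{-(1-o(1))y^2/2}$, uniformly for $y\le\log t$. Thus for $\lambda<1$ the conditional mean of $\exp(\lambda(Z_j\wedge\log t)^2/2)$ is bounded. Since $\log^2t>2b_1^2h$, Markov's inequality gives
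\[\Pr\Big[\sum_{j\le m}Z_j^2>2b_1^2h\Bigm|\F_{\sigma_z}\Big]\le C\re^{-\lambda b_1^2h}.\]
Choose $\lambda$ with $b':=\lambda b_1^2>1$. If $\sigma_z>t$, then $G_t^{(\alpha)}\le z=o(a)$. It remains to bound $G_t^{(\alpha)}$ when the path is regular after $0$ and $\sum Z_j^2\le2b_1^2h$.

Let $f$ be piecewise linear with $f(j/m)=\sqrt n(Z_1+\dots+Z_j)/a$. It is nondecreasing, $\int(f')^2\le b_1^2+o(1)$, and each of its $m$ increments is at most $b_1/\sqrt m+o(1)$. Let $u\le t$ with $X_u>z$, and let $u_0\ge\sigma_z$ be the start of the current sojourn above $z$. By \eqref{close},
\[X_u\le z+t^{1/2-\omega}+Ct/z+\sum_{u_0\le i<u}\zeta_i.\]
The first three terms are $o(a)$. If $u-1$ is in block $j$, then $(j-1)/m\le u/t$, and the sum is at most $\sqrt n(Z_1+\dots+Z_j+\max_iZ_i)$. Hence, for all $u\le t$,
\[X_u/a\le f(u/t)+2b_1/\sqrt m+o(1).\]
As $\|f\|_\alpha\le b_1\kappa_\alpha+o(1)$ and $f\le b_1+o(1)$, this gives $G_t^{(\alpha)}\le b\kappa_\alpha a$ if $m$ was chosen large enough.
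\end{proof}

\begin{lm}\label{climb}
Let $f\in C^1[0,1]$ with $f(0)=0$, $f'>0$ and $\int(f')^2<1$. For large $t$ and any finite stopping time $\tau$, on $\{X_\tau>2z\}$,
\[\Pr[X_{\tau+u}>af(u/t)\text{ for all }0\le u\le t\mid\F_\tau]\ge\re^{-h}.\]
\end{lm}
\begin{proof}
If $X_\tau>\sqrt t\log t$, this follows from \eqref{stay}. Otherwise fix $b>1$ with $b^2\int(f')^2<1$, and a large $B$. Starting at $\tau$, take $m:=\lfloor h/B\rfloor$ blocks of length $n:=\lceil t/m\rceil$. Note that
\begin{equation}\label{scales}
n/z=o(a/m),\qquad a/m=o(z).
\end{equation}
Call block $j$ successful if the $\zeta_u$ in it have sum at least $ba(f(\frac jm)-f(\frac{j-1}m))$ and all partial sums at least $-z/2$.

By Doob's inequality, the second requirement fails with conditional probability $O(n/z^2)=o(1)$. The threshold in the first is $(b\sqrt{2B}f'(j/m)+o(1))\sqrt n$. The martingale central limit theorem holds uniformly in the past, because our bounds on the $\zeta_u$ and their variances are deterministic. So the conditional probability of success is $\Pr[N>b\sqrt{2B}f'(j/m)]+o(1)$, with $N$ standard normal. Therefore all blocks succeed with conditional probability at least
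\[\exp\Big(-b^2B\sum_{j\le m}f'(j/m)^2-Cm\log B\Big),\]
where $C$ does not depend on $B$. For large $B$, and then large $t$, this exceeds $2\re^{-h}$. So, with conditional probability at least $\re^{-h}$, all blocks succeed and the path is regular after $\tau$.

On this event, \eqref{close}, \eqref{scales} and induction on time show that $X>2z+af(j/m)$ at the end of block $j$, and that $X>z+af(j/m)$ throughout block $j+1$. Since $a/m=o(z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(i) and (ii)]
If $r=1$, then $\D_tf_1\le C$ by \eqref{logpower}, so \eqref{maxineq} gives $\Pr[\sigma_z\le t]\le Ch^{1/2}/\log t$. Along $t=\lfloor(1+\eps)^k\rfloor$, the bound in Lemma \ref{mdupper} is thus $O(k^{-b'})$ if $r<1$, and $O(k^{-1}(\log k)^{-b'}\sqrt{\log_2k})$ if $r=1$. Both are summable. Borel--Cantelli and the monotonicity of $S_t^{(\alpha)}$ and $X_t^*$ give $\limsup G_t^{(\alpha)}/a\le\kappa_\alpha$.

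For the converse, fix $f$ as in Lemma \ref{climb}, and let $\eps$ be the reciprocal of an integer greater than $1$. It suffices to show that a.s., for arbitrarily large $t$,
\begin{equation}\label{goal}
\text{there is $v\le3\eps t$ with $X_{v+u}>af(u/t)$ for all $0\le u\le t$.}
\end{equation}
Indeed, we can then let $\eps\to0$. The supremum of $\|f\|_\alpha$ over such $f$ is $\kappa_\alpha$, as one sees by replacing $f'$ by $|f'|$ and approximating in $L^2$.

Let $r<1$. By Lemma \ref{inv} and a subsequence argument, for large $z$ the process exceeds $2z$ within $z^2$ steps with conditional probability at least $c$, whatever the past. Take $t=t_k:=(2/\eps)^k$, so that $\eps t_k=2t_{k-1}$. Given $\F_{2t_{k-1}}$, Lemma \ref{climb} shows that \eqref{goal} holds with some $v\le2\eps t_k$ with probability at least $c\re^{-h}\ge c/k$. This event is in $\F_{2t_k}$. By L\'evy's conditional Borel--Cantelli lemma it occurs infinitely often.

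Let $r=1$. Lemma \ref{before} with $\alpha=0$ gives $\Pr[T_{2z}>\eps t]=o(H(2z))$. So, by Lemma \ref{climb}, with probability at least $\frac12H(\sqrt t)\re^{-h}$ the first excursion contains a segment as in \eqref{goal} that begins within its first $\eps t$ steps. Let $A_n$ be the same event for excursion $n+1$, with $t=\lceil b_n/\eps\rceil$ and $b_n$ as in \eqref{bn}. Then
\[\Pr[A_n]\ge\frac c{n\log n\,\log_2n},\qquad\text{so}\quad\sum_n\Pr[A_n]=\infty.\]
The event $B_n:=\{\tau_n\le2b_n\}$ depends only on the first $n$ excursions, and $\Pr[B_n]\to1$ by Lemma \ref{indexone}. Hence $\sum_{n\le N}\Pr[A_n]\1_{B_n}\big/\sum_{n\le N}\Pr[A_n]\to1$ in $L^1$, and so $\sum_n\Pr[A_n]\1_{B_n}=\infty$ a.s. By L\'evy's lemma, $A_n\cap B_n$ occurs infinitely often, which gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(iii)]
Suppose that $\sum H(g_n)=\infty$, and fix an integer $m>\Exp[\eta]$. By monotonicity and regular variation, $\sum_nH(Bg_{mn})=\infty$ for every $B$. By \eqref{main} and Borel--Cantelli, $M_n/g_{mn}$ and $\xi_n^{(\alpha)}/g_{mn}^\beta$ are a.s.\ unbounded. Since $\tau_n\le mn$ eventually, both upper limits are infinite.

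Suppose that $\sum H(g_n)<\infty$. As $\tau_n\ge n$, it is enough to treat the first $n$ excursions. Borel--Cantelli gives $M_n/g_n\to0$, and so $\max_{i\le n}M_i=o(g_n)$. If $\alpha>r-1$, then $\theta<1$, and Karamata's theorem gives
\begin{equation}\label{kara}
\Exp\min\{1,\xi^{(\alpha)}/x^\beta\}\le CH(x).
\end{equation}
So $\sum_n\xi_n^{(\alpha)}/g_n^\beta<\infty$ a.s., and Kronecker's lemma applies.

If $\alpha=r-1$, then $\Exp\xi^{(\alpha)}=\infty$ by Theorem \ref{tails}(ii). We apply Feller's theorem \cite{feller} with $a_n=g_n^\beta$: for i.i.d.\ $\zeta_i\ge0$ with infinite mean, if $a_n/n$ is nondecreasing and $\sum\Pr[\zeta_1\ge a_n]<\infty$, then $\sum_{i\le n}\zeta_i=o(a_n)$ a.s.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

For $r<1$ we use the block method for small deviations, as in Mogul'skii \cite{mog}.

\begin{lm}\label{small}
Let $r<1$. Along a sequence, let $x\to\infty$, $n\to\infty$ and $N\sim nx^2$. Let $E\in\F_t$ be events of positive probability on which $X_t=o(x)$ uniformly. Then, for $a,\alpha>0$,
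\begin{gather*}
\log\Pr\Big[\max_{u\le N}X_{t+u}\le x\Bigm|E\Big]\sim-\tfrac12j_r^2n,\\
\log\Exp\Big[\exp\Big(-ax^{-\beta}\sum_{u=1}^NX_{t+u}^\alpha\Big)\Bigm|E\Big]\sim-\lambda_\alpha a^{2/\beta}n.
\end{gather*}
\end{lm}
\begin{proof}
Take $\eps,b,T,\lambda$ as in Lemma \ref{fk}, and use blocks of length $\lfloor Tx^2\rfloor$. Each of the two functionals lies between two products of $(1+o(1))n/T$ block factors, all with values in $[0,1]$. We claim the following for large $x$, conditionally on the past at the start of a block.
\begin{itemize}
\item The factor has mean at most $\re^{-(\lambda-\eps)T}$.
\item If the block starts below $bx$, the mean of the factor on the event that the block ends below $bx$ is at least $\re^{-(\lambda+\eps)T}$.
\end{itemize}
Otherwise one of these fails along a sequence of conditioning events on which the starting point, divided by $x$, is constant and converges to some $y\in[0,\infty]$. For $y<\infty$ this contradicts Lemmas \ref{inv} and \ref{fk}, since $\max_{[0,T]}R$ has no atom at $1$ and $R_T$ has none at $b$. For $y=\infty$ the mean of the factor tends to $0$ by \eqref{stay}, again a contradiction. Multiply the bounds by successive conditioning, and let $\eps\downarrow0$.
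\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(i)]
Let $W_t$ be either ratio in the statement, and let $v_*$ be its claimed lower limit. Lemmas \ref{small} and \ref{taub} give
\begin{equation}\label{rate}
\Pr[W_t\le v]=(\log t)^{-I(v)+o(1)},
\end{equation}
where $I(v)=(v_*/v)^2$ for the maximum and $I(v)=(v_*/v)^{2/\alpha}$ for the sum. For $v<v_*$ this is summable along $t=\lfloor(1+\eps)^k\rfloor$. Borel--Cantelli and monotonicity give $\liminf W_t\ge v_*$.

Let $v>v_*$ and $t_k:=k^{4k}$, so that $t_k\ge k^4t_{k-1}$. By \eqref{maxineq} and Borel--Cantelli, the event $E_k:=\{X_{t_{k-1}}^*\le\sqrt{t_k}/k\}$ holds for all large $k$. On $E_k$, the times up to $t_{k-1}$ contribute $o(1)$ to $W_{t_k}$. Let $W_k'$ be $W_{t_k}$ with those times omitted. Lemmas \ref{small} and \ref{taub} give \eqref{rate} for $W_k'$, conditionally on any sequence of non-null $\F_{t_{k-1}}$-measurable subsets of $E_k$. As $I(v)<1$, it follows that $\Pr[W_k'\le v\mid\F_{t_{k-1}}]\ge1/k$ on $E_k$, for large $k$. L\'evy's lemma gives $\liminf W_t\le v$.
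\end{proof}

For $r\ge1$ we first count time in excursions. Given Theorem \ref{tails}, the next lemma is of classical type (cf.\ \cite{fp}).

\begin{lm}\label{iid}
Let $r\ge1$ and $\alpha>r-1$, assume (A3), and let $nH(\hat x_n)\sim\log_2n$. Then a.s.
\[\liminf_{n\to\infty}\frac{\max_{i\le n}M_i}{\hat x_n}=1,\qquad\liminf_{n\to\infty}\frac{\sum_{i\le n}\xi_i^{(\alpha)}}{\hat x_n^\beta\log_2n}=V\big(\theta,K_\alpha\Gamma(1-\theta)\big).\]
\end{lm}
\begin{proof}
The sequence $\hat x_n$ is regularly varying. By \eqref{main} and Karamata's Tauberian theorem,
\[1-\Exp\exp(-a\xi^{(\alpha)}/x^\beta)\sim K_\alpha\Gamma(1-\theta)a^\theta H(x).\]
So Lemma \ref{taub} gives \eqref{rate}, with $n$ in place of $t$, for the second ratio, with $I(v)=(v_*/v)^{\theta/(1-\theta)}$. For the first ratio, independence gives \eqref{rate} with $I(v)=v^{-\gamma}$. The lower bounds follow as before.

Let $v>v_*$ and $n_k:=k^{4k}$. Keep only the excursions with $n_{k-1}<i\le n_k$. The events that the resulting ratio is at most $v$ are independent, with non-summable probabilities, so they occur infinitely often. The omitted excursions do not matter, since by \eqref{kara}
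\[\Pr\Big[\max_{i\le n_{k-1}}M_i>\hat x_{n_k}\Big]+\Pr\Big[\sum_{i\le n_{k-1}}\xi_i^{(\alpha)}>\hat x_{n_k}^\beta\Big]\le Cn_{k-1}H(\hat x_{n_k})\le\frac{C\log k}{k^4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(ii)--(iv)]
If $r>1$, then $\tau_n\sim n\Exp[\eta]$ a.s. So (iii) follows from Lemma \ref{iid} by monotonicity between return times. In case (iv), Theorem \ref{tails} gives $\Pr[\xi^{(\alpha)}>y]\sim2L(y)/(\beta^2y)$, and we use Lemma \ref{indexone} in the same way.

Now let $r=1$, and take $b_n$ and $y_n$ from \eqref{bn} and Lemma \ref{indexone}. We have $\hat x_n^2\sim nL(n)/\log_2n$, that is, $\hat x_n\sim x_{b_n}$. Since $\tau_n\ge(1-o(1))b_n$ a.s., evaluating at $t=\tau_n$ and using Lemma \ref{iid} gives `$\le$' in both parts of \eqref{low}.

For `$\ge$' we must exclude a long excursion that stays low. We do so with the case $\alpha=-1$ of Theorem \ref{tails}. It gives
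\[\Pr\big[\xi^{(-1)}>\sqrt{b_n}\log^{1/5}n\big]\le\frac C{n\log^{7/5}n},\]
so that a.s.
\begin{equation}\label{harm}
\max_{i\le n}\xi_i^{(-1)}=O\big(\sqrt{b_n}\log^{1/5}n\big).
\end{equation}
Fix $\eps\in(0,1)$ and choose $n=n(t)$ with $b_n\sim(1-\eps)t$. By Lemma \ref{indexone}, $\sum_{i\le n}(\eta_i\wedge y_n)\le t$ for all large $t$. There are two cases.

If $\eta_i\le y_n$ for all $i\le n$, then $\tau_n\le t$. Since $\hat x_n\sim\sqrt{1-\eps}\,x_t$, Lemma \ref{iid} gives the required lower bounds up to a factor $(1-\eps)^{\beta/2}+o(1)$.

Otherwise let $i$ be the first index with $\eta_i>y_n$. Then $\tau_{i-1}+y_n\le t$. By \eqref{harm}, the first $y_n$ positive values of excursion $i$ have harmonic mean at least $y_n/\xi_i^{(-1)}\ge c\sqrt t\log^{-2/5}t$. The power mean inequality gives
\[X_t^*\ge c\sqrt t\,(\log t)^{-2/5},\qquad S_t^{(\alpha)}\ge ct^{\beta/2}(\log t)^{-(1+2\alpha)/5}.\]
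Since $2/5<1/2$ and $(1+2\alpha)/5<\beta/2$, both ratios in \eqref{low} tend to infinity along such $t$. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:appl}}\label{sec:proofs2}

\begin{proof}[Proof of Proposition \ref{optimal}]
By Karamata's representation theorem we may assume that $\ell(x)=\exp\int_1^xe(y)y^{-1}dy$, with $e(y)\to0$. If $\ell$ is very slowly varying, applying that theorem to $\ell(\re^u)$ lets us take $e(y)=o(1/\log y)$.

Put $w_0:=1$ and $w_k:=k^r/\ell(k)$. From $k\ge1$, let the chain step up by $1$ with probability $w_{k-1}/(w_{k-1}+w_k)$, and down by $1$ otherwise. From $0$, let it jump to a random integer $J\ge1$. The drift at $k$ is
\[\frac{w_{k-1}-w_k}{w_{k-1}+w_k}=-\frac1{2k}\Big(r+O\Big(k^{-1}+\sup_{[k-1,k]}|e|\Big)\Big),\]
as required for (W) or (A2). The function $U(n):=\sum_{k<n}w_k\sim n^\gamma/(\gamma\ell(n))$ is harmonic away from $0$. Hence
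\[\Pr[M\ge n]=\Exp[U(J\wedge n)]/U(n).\]
Taking $J=1$ proves (i).

For (ii), take $\ell(x)$ asymptotic to a multiple of $1/\log_2x$. Let $\pi_k:=\Pr[J=n_k]$ be proportional to $2^{-k}n_k^{-\gamma}$, so that $\Exp J^\gamma<\infty$. Since $U(n)/n^\gamma\to\infty$, we can choose even integers $n_k>2n_{k-1}$ recursively so that $\pi_kU(n_k)\ge k\sum_{i<k}\pi_iU(n_i)$. Then both $\Pr[M\ge n_k/2]$ and $\Pr[M\ge n_k]$ are asymptotic to $\Pr[J\ge n_k]$. So $H$ is not regularly varying with index $-\gamma$.
\end{proof}

\end{document}
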